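# Assigning Topics to Documents at the Minimax Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a topic model, each of $n$ documents consists of $N$ words drawn from a mixture of $K$ topics on a dictionary of size $p$. We study estimation of the mixture weights when every topic has an anchor document. For well-conditioned models, Klopp, Panov, Sigalla and Tsybakov proved that the Frobenius error of their estimator is at most of order $K\sqrt{n\log(n+p)/N}$ when $N\gtrsim K^5\log(n+p)$, and they gave a lower bound of order $\sqrt{n/N}$. We show that neither bound is sharp. For $n\ge K^2$, the minimax rate is $\sqrt{n\log(n)/N}$ in the Frobenius norm and $n\sqrt{(K+\log n)/N}$ in the $\ell_1$-norm, truncated at the trivial values, with constants independent of $n,p,N,K$. The rates are attained in polynomial time, using a vertex search whose noise tolerance does not deteriorate with $K$ or with the condition number. We also treat topics that are spread over a large dictionary. Under a signal strength condition, we find the minimax rate in this case too. The dictionary enters it through the ratio $p/(nN^2)$.

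## 1 Introduction

A collection of texts is often summarized by saying how much of each text is devoted to each of a few themes. These proportions are then used for search, recommendation or regression, so it matters how accurately they can be recovered.

We work with the probabilistic Latent Semantic Indexing model [13]. There are $n$ documents, $p$ words and $K$ topics, with $2\le K\le\min(n,p)$. The document-topic matrix $W\in\mathbb R^{n\times K}$ and the topic-word matrix $A\in\mathbb R^{K\times p}$ are unknown, and their rows are probability vectors. Put
$$\Pi=WA .$$
Document $i$ consists of $N$ independent words with distribution $\Pi_i$, the $i$th row of $\Pi$, and the documents are independent. We observe the $n\times p$ matrix $X$ of word frequencies and want to estimate $W$ up to a permutation of its columns. The following condition is in force throughout.

**Assumption 1 (Anchor documents).** For every topic $k$ there is a document $a_k$ with $W_{a_kk}=1$.

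Klopp, Panov, Sigalla and Tsybakov [19] studied this problem and proposed the Successive Projection Overlapping Clustering (SPOC) algorithm. Write $\lambda_j$ for singular values and $\kappa=\lambda_1/\lambda_K$ for condition numbers. Their Theorem 1 states that, with probability at least $1-2/(n+p)$, the Frobenius error of preconditioned SPOC is at most
$$CK\Delta\sqrt{\frac{n\log(n+p)}N},\qquad \Delta=\frac{\lambda_1^2(W)}{\lambda_K^2(\Pi)}\,\kappa(W)\,\kappa^2(\Pi),\tag{1}$$
provided that
$$\lambda_K^2(\Pi)\ge CK^2\kappa^2(\Pi)\,\kappa(W)\,\lambda_1(W)\sqrt{\frac{n\log(n+p)}N}.\tag{2}$$
In the *balanced case*, where $\Delta$ is bounded, they also prove a minimax lower bound. A power of $K$ and a logarithm separate the two bounds. We close this gap. For the balanced case with $n\ge K^2$, the comparison is as follows.

| | Upper bound in [19] | Lower bound in [19] | This paper, upper and lower |
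|---|---|---|---|
| Frobenius norm | $K\sqrt{n\log(n+p)/N}$ | $\sqrt{n/N}$ | $\sqrt n\,\min\{1,\sqrt{\log(n)/N}\}$ |
| $\ell_1$-norm | $K^{3/2}n\sqrt{\log(n+p)/N}$ | $n\sqrt{K/N}$ | $n\min\{1,\sqrt{(K+\log n)/N}\}$ |
| Document length | $N\gtrsim K^5\log(n+p)$ | $N\ge 2K$ | any $N$ |

The logarithm is thus a feature of the problem. Assumption 1 allows a topic to have a single anchor, hidden among many slightly impure documents. An estimator that cannot detect this anchor misjudges the weights of all those documents at once.

The improvement is not confined to the balanced case. For arbitrary $W$ and $A$, Theorem 1 replaces the factor $K\Delta$ in (1) by $1/\lambda_K(A)\le\sqrt\Delta$ and weakens (2) to $N\lambda_K^2(A)\gtrsim\log n$. It bounds the error of every single document, and it does not require $K$ to be known. The dependence on $\lambda_K(A)$ is optimal.

When the topics are spread over the whole dictionary, $\lambda_K(A)$ is at most of order $p^{-1/2}$. Then (2) requires $N\gtrsim p^2$, and even Theorem 1 requires $N\gtrsim p$. Theorem 3 deals with this situation. For a fixed number of well-separated topics of this kind, it gives an error per document of order
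$$\sqrt{\log n}\,\Big(\frac1{\sqrt N}+\frac1N\sqrt{\frac pn}\Big).$$
In its general form it allows growing $K$, weakly separated topics and arbitrary word frequencies. It is matched by a lower bound as well.

Section 2 fixes notation and Section 3 describes the estimators. The results are stated in Section 4 and compared with the literature in Section 5. Section 6 concludes, and the Appendix contains the proofs.

## 2 Notation

For a matrix $M$, let $M_i$ be its $i$th row, viewed as a column vector, and let $M_J$ be the submatrix of rows indexed by $J$. We write $\|M\|$, $\|M\|_F$ and $\|M\|_1$ for the spectral, Frobenius and entrywise $\ell_1$-norms, and $\|M\|_{s,\infty}=\max_i\|M_i\|_s$. For $*\in\{F,\,1,\,(2,\infty)\}$, the loss is
$$\mathcal L_*(\hat W,W)=\min_P\|\hat W-WP\|_*,$$
where $P$ runs over the $K\times K$ permutation matrices. The Euclidean distance to a set is denoted by $\operatorname{dist}$, and it equals $+\infty$ for the empty set. The positive constants $c,C$ may change between occurrences. They are absolute unless stated otherwise.

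## 3 Convex Hull Overlapping Clustering

Suppose that we are given a matrix
$$Y=WQ+Z\in\mathbb R^{n\times d},\tag{3}$$
where $Q$ has rank $K$ and the rows of $Z$ are small. The basic example is $Y=X$, $Q=A$. The points $Y_i$ lie near a simplex with vertices $Q_1,\dots,Q_K$.

If this simplex is flat, the Euclidean distance between $Y_i$ and $Y_l$ says little about the distance between $W_i$ and $W_l$. We therefore measure differences against the data cloud itself. Let $\mathcal C=\operatorname{conv}\{\pm Y_1,\dots,\pm Y_n\}$ and fix a tolerance $\tau>0$. Call $l$ an *$r$-neighbor* of $i$ if
$$\operatorname{dist}(Y_i-Y_l,\ r\,\mathcal C)\le3\tau ,$$
and put
$$F_r(i)=\operatorname{conv}\{Y_l:\ l\text{ is not an }r\text{-neighbor of }i\}.$$
We shall see that closeness of the weights in $\ell_1$ implies being neighbors, and that being neighbors implies closeness of the weights in $\ell_2$. For the distance from a probability vector to a vertex of the simplex, these two norms agree up to a factor 2. This is why $K$ disappears from the analysis.

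**Algorithm 1 (Convex Hull Overlapping Clustering).**

*Input:* a matrix $Y$ and a tolerance $\tau$. *Output:* a list $J$ of indices and an $n\times|J|$ matrix $\hat W$.

1. Set $S=\{i:\operatorname{dist}(Y_i,F_{1/10}(i))>2\tau\}$ and $J=\emptyset$.
2. While $S\neq\emptyset$: take any $i\in S$, append to $J$ a maximizer of $j\mapsto\operatorname{dist}(Y_j,F_{1/3}(i))$ over $\{1,\dots,n\}$, and delete from $S$ all $1/3$-neighbors of $i$, including $i$.
3. For each $i$, let $\hat W_i$ minimize $\|Y_i-Y_J^\top w\|_2$ subject to $\|w\|_1\le2$.

The algorithm solves $O(n^2)$ convex quadratic programs and does not take $K$ as input. Step 1 adapts the "robust loner" test of Arora, Ge, Kannan and Moitra [2] to our notion of neighbor. The farthest point rule in Step 2 is in the spirit of the clean-up pass in [1] and of the selection rule in [9]. The rows of $\hat W$ may be projected on the probability simplex, which does not increase their Euclidean errors.

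For large dictionaries we first map the documents into $\mathbb R^K$. This uses the following *median of means* of $\nu$ vectors (see [14]). Form $b=\lceil64\log n\rceil$ disjoint blocks of size $\lfloor\nu/b\rfloor$. Around each block mean, take the smallest ball containing more than half of the block means. Return the center of the smallest of these balls.

**Algorithm 2 (Version for large dictionaries).**

*Input:* $X$ and $K$. *Output:* $\hat W$.

1. Let $\nu=\lfloor N/4\rfloor$ and put the words of each document in random order. The first sample consists of the first $\min(\nu_i,2\nu)$ words of document $i$, where the $\nu_i$ are independent Poisson$(\nu)$ variables. The second sample consists of the words in positions $2\nu+1,\dots,3\nu$, and the third of those in positions $3\nu+1,\dots,4\nu$. Let $X^{(1)},X^{(2)}$ be the $n\times p$ matrices of word *counts* in the first two samples.
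2. Obtain $T$ from $X^{(1)}$ by dividing every nonzero column by its sum.
3. Compute the rank $K$ singular value decomposition $\hat U\hat\Lambda\hat V^\top$ of $G=X^{(2)}T^\top$. Set $B=T^\top\hat V\hat\Lambda^{-1}\in\mathbb R^{p\times K}$.
4. Let $Y_i$ be the median of means of the vectors $\nu B_j$, where $j$ runs through the $\nu$ words of the third sample of document $i$.
5. Run Algorithm 1 on $Y$ with $\tau=1/(200\sqrt n)$.

The third sample is independent of $B$. Hence $Y$ estimates $WQ$ with $Q=\nu AB$, and this is exactly linear in $W$ whatever the error in $B$. No row-wise perturbation theory for singular vectors is needed.

## 4 Main results

We begin with two deterministic statements about Algorithm 1. We then apply them to the topic model, and finally show that the resulting rates are optimal.

### 4.1 Deterministic bounds

**Lemma 1.** *In model (3), let $\sigma=\lambda_K(Q)$ and $\epsilon=\|Z\|_{2,\infty}$, and assume that $\epsilon\le\tau\le\sigma/100$. Then Algorithm 1 returns exactly $K$ indices. They can be labeled $j_1,\dots,j_K$ so that*
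$$\delta_k:=1-W_{j_kk}\le\frac{7}{\sigma}\big(\|Z_{j_k}\|_2+\|Z_{a_k}\|_2\big),\qquad k=1,\dots,K.\tag{4}$$
*Moreover, $\mathcal L_{2,\infty}(\hat W,W)\le63\,\epsilon/\sigma$.*

Some topics may be noisier than others. The next lemma shows that the Frobenius error then depends on the average noise level rather than on the largest one.

**Lemma 2.** *In addition to the assumptions of Lemma 1, suppose that $\|Z_i\|_2^2\le\sum_kW_{ik}z_k^2$ for all $i$, where $z_k\ge0$ and $z:=(\sum_kz_k^2)^{1/2}\le\sigma/(200\sqrt K)$. Then*
$$\mathcal L_F(\hat W,W)\le\frac{4\|Z\|_F+96\,\lambda_1(W)\,z}{\sigma}.$$

### 4.2 Bounds with high probability

For $\alpha\in(0,1)$, put
$$\tau_N=\frac{1+\sqrt{\log(n/\alpha)}}{\sqrt N}.$$

**Theorem 1.** *Assume that $\lambda_K(A)\ge100\,\tau_N$, and run Algorithm 1 with $Y=X$ and $\tau=\tau_N$. With probability at least $1-\alpha$, we have $|J|=K$ and*
$$\frac{\mathcal L_F(\hat W,W)}{\sqrt n}\le\mathcal L_{2,\infty}(\hat W,W)\le\frac{63}{\lambda_K(A)}\cdot\frac{1+\sqrt{\log(n/\alpha)}}{\sqrt N}.$$

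To compare with (1) and (2), take $\alpha=1/(n+p)$. Since $\lambda_K(\Pi)\le\lambda_1(W)\lambda_K(A)$ and $\lambda_K(A)\le1$, we have $1\le1/\lambda_K(A)\le\sqrt\Delta$. Up to an absolute constant, the new bound is therefore smaller than (1) by a factor of at least $K\sqrt\Delta$, for every pair $(W,A)$. Since $\lambda_1(W)\le\sqrt n$, condition (2) forces $N\gtrsim K^4\Delta^2\log(n+p)$. Theorem 1 applies as soon as $N\gtrsim\Delta\log(n+p)$.

Passing to the $\ell_1$-norm by the Cauchy–Schwarz inequality would give the product $K\log n$. Sample splitting turns the product into a sum.

**Theorem 2.** *Let $N\ge2$ and $\lambda_K(A)\ge100\,\tau_{\lfloor N/2\rfloor}$. Split each document at random into two parts of $\lfloor N/2\rfloor$ words, with frequency matrices $X'$ and $X''$. Run Steps 1 and 2 of Algorithm 1 with $Y=X'$ and $\tau=\tau_{\lfloor N/2\rfloor}$, and Step 3 with $Y=X''$. With probability at least $1-3\alpha$, we have $|J|=K$ and*
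$$\mathcal L_1(\hat W,W)\le\frac{Cn}{\lambda_K(A)}\sqrt{\frac{\log n+K\log(e/\alpha)}{N}}.$$

### 4.3 Large dictionaries

Let $h_j=N\sum_i\Pi_{ij}$ be the expected number of occurrences of word $j$ in the corpus. Define
$$\beta(\Pi)=N\lambda_K^2\big(\Pi\operatorname{diag}(1+h_j)^{-1/2}\big),\qquad p_*=\sum_{j=1}^p\min(1,h_j^2).$$
The first quantity measures the separation of the topics after each word has been rescaled by its frequency. By the Cauchy–Schwarz inequality, $\beta(\Pi)\le1$. The second is an effective size of the dictionary, and $p_*\le\min(p,nN)$. Put
$$\rho^2=\frac1{N\beta(\Pi)}+\frac{p_*}{nN^2\beta^2(\Pi)}.$$

**Theorem 3.** *Let $\kappa(W)\le\kappa_0$. There are constants $c_*,C>0$, depending only on $\kappa_0$, with the following property. If*
$$K\rho\log(nN)\le c_*,\tag{5}$$
*then with probability at least $1-n^{-5}$ Algorithm 2 is well defined, its output has $K$ columns, and*
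$$\mathcal L_F(\hat W,W)\le C\rho\sqrt{n\log n},\qquad\mathcal L_{2,\infty}(\hat W,W)\le C\rho\sqrt{K\log n}.$$

As an example, let $K$ and $\kappa(W)$ be bounded, let $A_{kj}\lesssim1/p$ for all $k,j$, and let $\lambda_K(A)\gtrsim p^{-1/2}$. Then $\beta(\Pi)\gtrsim\min(1,nN/p)$ and $p_*\lesssim p\min(1,nN/p)^2$, so that
$$\rho^2\lesssim\frac1N+\frac p{nN^2}.$$
Up to logarithms, the weights are estimated consistently whenever $N\gg1$ and $p\ll nN^2$. This includes dictionaries larger than the total number of words in the corpus. In the same example, $\Delta\gtrsim p$.

### 4.4 Minimax lower bounds

Consider the pairs $(W,A)$ that satisfy Assumption 1 and $\kappa(W)\le5$. Let $\mathcal M_1(\sigma)$ consist of those with $\lambda_K(A)\ge\sigma$, and $\mathcal M_2(\beta)$ of those with $\beta(\Pi)\ge\beta$. Set
$$\psi_F=\sqrt n\min\Big\{1,\sqrt{\frac{\log n}{N\sigma^2}}\Big\},\qquad\psi_1=n\min\Big\{1,\sqrt{\frac{K+\log n}{N\sigma^2}}\Big\},\qquad\bar\rho^2=\frac1{N\beta}+\frac{\min(p,nN)}{nN^2\beta^2}.$$

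**Theorem 4 (Lower bounds).** *Let $K\ge2$, $n\ge K^2$, $p\ge K$, $N\ge1$, $\sigma\in(0,1/4]$ and $\beta\in(0,1/32]$. There is an absolute constant $c>0$ such that every estimator $\hat W$, possibly randomized, satisfies*
$$\sup_{\mathcal M_1(\sigma)}\mathbb P\{\mathcal L_F(\hat W,W)\ge c\,\psi_F\}\ge0.1,\tag{6}$$
$$\sup_{\mathcal M_1(\sigma)}\mathbb P\{\mathcal L_1(\hat W,W)\ge c\,\psi_1\}\ge0.1,\tag{7}$$
$$\sup_{\mathcal M_2(\beta)}\mathbb P\big\{\mathcal L_F(\hat W,W)\ge c\sqrt n\min(1,\bar\rho\sqrt{\log n})\big\}\ge0.1.\tag{8}$$

We call $\psi$ the *minimax rate* on a class if a lower bound of this form holds and some estimator has loss at most $C\psi$ with probability at least $0.95$, uniformly over the class.

**Corollary 1.** *Let the assumptions of Theorem 4 hold.*

1. *On $\mathcal M_1(\sigma)$, the minimax rates for $\mathcal L_F$ and $\mathcal L_1$ are $\psi_F$ and $\psi_1$.*
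2. *Consider the balanced class of [19], defined by Assumption 1, $\lambda_K(\Pi)\ge c_1\lambda_1(W)$ and $\max\{\kappa(W),\kappa(\Pi)\}\le c_2$, with $0<c_1\le1/20$ and $c_2\ge30$. On this class the minimax rates are those in the last column of the table in Section 1, with constants depending only on $c_1$.*
3. *If $K\bar\rho\log(nN)\le c_*$, the minimax rate for $\mathcal L_F$ on $\mathcal M_2(\beta)$ is $\bar\rho\sqrt{n\log n}$.*

For the upper bounds in part 1, use Theorems 1 and 2 when $\sigma$ meets their conditions, and $\hat W=0$ otherwise. The same argument covers part 2, where $\lambda_K(A)\ge c_1$. For $\sigma=1/4$, the pairs used to prove (6) and (7) satisfy $\kappa(W)\le5$ and $1/4\le\lambda_K(A)\le\lambda_1(A)\le\sqrt2$, so they belong to the balanced class. Part 3 follows from Theorem 3 and (8), since $\rho\le\bar\rho$ on $\mathcal M_2(\beta)$.

**Remark 1.** The arXiv version of [19] prints the balance condition with $c_1>1$. This cannot hold, because $\lambda_K(\Pi)\le\lambda_1(W)$. We read $c_1$ as a small positive constant, which is how the proof of the lower bound in [19] uses it.

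## 5 Related Work

Under Assumption 1 alone, (1) is the best previous bound that we know of. Jung and Donnat [16] obtain smaller errors when $W$ is in addition smooth along a known graph. Noskov and Panov [20] show, for mixed membership networks, that the number of pure nodes governs the rate for estimating the connectivity matrix.

Most of the theory of topic models concerns $A$ and assumes anchor *words*; see [1, 5, 18], and [8] for recent results with growing $K$. In that setting $W$ is estimated in a second step, by regression or maximum likelihood [4, 18, 22]. The result closest to Theorem 3 is due to Ke and Wang [17]. They assume anchor words, fixed $K$, word frequencies bounded below by $c/p$, and $p\log^2n\le nN\beta^2$, where $\beta$ is a separation parameter that is comparable to ours under their assumptions. Their bound on the error per document is of order
$$\frac1\beta\sqrt{\frac{\log n}N}+\frac1{\beta^2}\sqrt{\frac{p\log n}{nN}},$$
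and they point out that another approach is needed when $n<p\log n$. With anchor documents in place of anchor words, Theorem 3 multiplies the first term by $\sqrt\beta$ and the second by $\beta/\sqrt N$. Neither identifiability assumption implies the other. The rescaling of words by their frequencies comes from [17, 18]. Two-term rates resembling $\rho$ are familiar from singular subspace estimation for rectangular matrices [6].

Lemma 1 belongs to the literature on separable matrix factorization. The guarantee for the successive projection algorithm requires $\epsilon\lesssim\sigma/(\sqrt K\kappa^2(Q))$ [11]. The preconditioned version used in [19] requires $\epsilon\lesssim\sigma/K^{3/2}$ [12]. See [3] for a recent account. The tolerance in [2] is free of $K$ but quadratic in the separation of the vertices, and [10] gives a tight analysis of a combinatorial formulation. Algorithm 1 tolerates $\epsilon\le\sigma/100$ in polynomial time.

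The lower bounds in [19, 22] are of order $N^{-1/2}$ per document for fixed $K$. The proof of Theorem 4 combines two classical devices: the second moment method for detecting one shifted coordinate [15], and Paninski's paired perturbations of the uniform distribution [21]. The term $n\sqrt{K/N}$ in (7) was obtained in [19] for constant $\sigma$. We prove it again to track $\sigma$.

## 6 Conclusion

We have determined the minimax rates for the document-topic matrix under the anchor document assumption, including their dependence on the number of topics and the logarithmic factor. Some questions remain. The lower bounds are proved for $n\ge K^2$. The upper bound for large dictionaries needs $K$ to be known, and condition (5) is stronger than the requirement that the rate be nontrivial. Finally, our algorithms are slower than SPOC and have not been tested numerically. We do not know whether SPOC itself attains the rates found here.

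## Appendix A. Tools

### A.1 Singular values of the weight matrix

Let $n_k=\sum_iW_{ik}$. We use the elementary inequalities
$$\lambda_K^2(W)\le\min_kn_k\le\frac nK\le\lambda_1^2(W)\le\max_kn_k\le n.\tag{9}$$
The first holds because $\sum_iW_{ik}^2\le n_k$. The third follows by applying $W$ to the vector of ones. The fourth follows from $(W_i^\top x)^2\le\sum_kW_{ik}x_k^2$.

### A.2 Concentration bounds

**Lemma 3.** *For every deterministic matrix $\Gamma$ with $n$ columns and every $t>0$, with probability at least $1-e^{-t}$,*
$$\|\Gamma(X-\Pi)\|_F\le\|\Gamma\|_F\,(1+\sqrt t)/\sqrt N.$$

*Proof.* The rows of $X-\Pi$ are independent and centered, and $\mathbb E\|X_i-\Pi_i\|_2^2\le1/N$. So the left side has mean at most $\|\Gamma\|_F/\sqrt N$. Replacing one word of document $i$ changes it by at most $\sqrt2/N$ times the norm of the $i$th column of $\Gamma$. The squares of these bounds sum to $2\|\Gamma\|_F^2/N$. The bounded differences inequality gives the claim. ∎

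**Lemma 4.** *Consider $\nu\ge b$ i.i.d. random vectors whose squared norm has mean at most $v$. With probability at least $1-n^{-8}$, their median of means is within $C\sqrt{v\log(n)/\nu}$ of their expectation.*

*Proof.* Call a block mean good if it is within $R=2\sqrt{v/\lfloor\nu/b\rfloor}$ of the expectation. Each one is good with probability at least $3/4$. By Hoeffding's inequality, more than half are good with probability at least $1-e^{-b/8}$. On this event the selected ball has radius at most $2R$ and contains a good mean. Its center is therefore within $3R$ of the expectation. ∎

**Proposition 1.** *Let $S_1,\dots,S_m$ be independent random $d_1\times d_2$ matrices. Let $q\ge2\log(d_1+d_2+1)$ and $L=(\mathbb E\max_a\|S_a\|^q)^{1/q}$. Each of the following holds with probability at least $1-e^{-q}$.*

*(i) If the $S_a$ are positive semidefinite, then $\|\sum S_a\|\le C(\|\sum\mathbb ES_a\|+qL)$.*

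*(ii) If the $S_a$ are centered, then $\|\sum S_a\|\le C(\sqrt{qv}+qL)$, where $v=\max\{\|\sum\mathbb ES_aS_a^\top\|,\|\sum\mathbb ES_a^\top S_a\|\}$.*

*(iii) If the $S_a$ are centered, then $\|\sum S_a\|_F^2\le Cq\sum(\mathbb E\|S_a\|_F^{2q})^{1/q}$.*

These follow by Markov's inequality from known bounds on the $q$th moments. For (i) and (ii), the moment bounds are [7, Theorem A.1], combined in (ii) with symmetrization and Hermitian dilation. For (iii), use symmetrization, the Khintchine–Kahane inequality in a Hilbert space, and Minkowski's inequality.

## Appendix B. Proofs of the Main Results

### B.1 Proof of Lemma 1

We use repeatedly that $\|Q^\top x\|_2\ge\sigma\|x\|_2$.

**1. Neighbors.** Let $r\le1$.

(a) *If $\|W_i-W_l\|_1\le r$, then $l$ is an $r$-neighbor of $i$.* Indeed, the point $\sum_k(W_{ik}-W_{lk})Y_{a_k}$ lies in $r\mathcal C$ and is within $(2+r)\epsilon\le3\tau$ of $Y_i-Y_l$.

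(b) *If $l$ is an $r$-neighbor of $i$, then $\|W_i-W_l\|_2\le r+0.06$.* Indeed, there is $x$ with $\|x\|_1\le r$ and $\|Y_i-Y_l-Y^\top x\|_2\le3\tau$. Removing the noise gives $\sigma\|W_i-W_l-W^\top x\|_2\le6\tau$. Also $\|W^\top x\|_2\le r$.

(c) *If $W_{ik}\ge1-r/2$, then every $l$ with $W_{lk}\ge1-r/2$ is an $r$-neighbor of $i$, and*
$$\operatorname{dist}(Q_k,F_r(i))\ge\sigma r/2-\epsilon .$$
The first claim follows from (a), since two probability vectors with common mass at least $1-r/2$ are within $r$ in $\ell_1$. Consequently, every point of $F_r(i)$ is within $\epsilon$ of some $Q^\top w$ with $w_k<1-r/2$. This gives the second claim.

**2. The set $S$.** By (c),
$$\operatorname{dist}(Y_{a_k},F_{1/10}(a_k))\ge\sigma/20-2\epsilon\ge3\tau,$$
so all the anchors $a_k$ belong to $S$. Conversely, let $i\in S$. The point $Y_i$ is within $2\epsilon$ of $\sum_kW_{ik}Y_{a_k}$, so some $a_k$ must be a $1/10$-neighbor of $i$. By (b), $W_{ik}\ge0.84>5/6$. Call this $k$, which is unique, the type of $i$.

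By (c), elements of $S$ of the same type are $1/3$-neighbors. Elements of different types have weights at distance at least $0.68$, so by (b) they are not $1/3$-neighbors. Hence the loop in Step 2 runs exactly once for each type.

**3. The selected documents.** Let $i$ be the element of type $k$ used in the loop, and let $j_k$ be the index appended to $J$. The set $F_{1/3}(i)$ contains $Y_{a_m}$ for all $m\ne k$. The function $f=\operatorname{dist}(\cdot,F_{1/3}(i))$ is convex and 1-Lipschitz, and $f(Q_m)\le\epsilon$ for $m\neq k$. Therefore
$$f(Q_k)-\|Z_{a_k}\|_2\le f(Y_{a_k})\le f(Y_{j_k})\le(1-\delta_k)f(Q_k)+\delta_k\epsilon+\|Z_{j_k}\|_2 .$$
By (c), $f(Q_k)-\epsilon\ge\sigma/6-2\epsilon\ge\sigma/7$. This proves (4).

**4. Regression.** Order $J$ as $(j_1,\dots,j_K)$ and put $\delta=\max_k\delta_k\le14\epsilon/\sigma\le0.14$. The norm $\|\cdot\|_{1,\infty}$ is submultiplicative and $\|I-W_J\|_{1,\infty}=2\delta\le1/2$. Hence $\|W_J^{-1}\|_{1,\infty}\le2$. Define
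$$\bar Z=W_J^{-1}Z_J,\qquad\tilde W=\hat WW_J,$$
so that $Y_J=W_J(Q+\bar Z)$.

The point $Y_J^\top\hat W_i=(Q+\bar Z)^\top\tilde W_i$ is the projection of $Y_i$ on the convex set $\{Y_J^\top w:\|w\|_1\le2\}$. This set contains $(Q+\bar Z)^\top W_i$, which corresponds to $w=W_J^{-\top}W_i$. Projections are 1-Lipschitz, which gives the first of the inequalities
$$\|(Q+\bar Z)^\top(\tilde W_i-W_i)\|_2\le\|Z_i-\bar Z^\top W_i\|_2,\qquad\|\hat W_i-\tilde W_i\|_1\le4\delta.\tag{10}$$
The second follows from $\hat W-\tilde W=\hat W(I-W_J)$. Note that (10) uses only $\delta\le0.14$ and no bound on $Z$.

Both $\bar Z^\top W_i$ and $\bar Z^\top\tilde W_i=Z_J^\top\hat W_i$ have norm at most $2\epsilon$. So (10) yields $\sigma\|\tilde W_i-W_i\|_2\le7\epsilon$, and
$$\|\hat W_i-W_i\|_2\le7\epsilon/\sigma+4\delta\le63\epsilon/\sigma .\qquad∎$$

### B.2 Proof of Lemma 2

Put $\zeta=z/\sigma$, so that $\sqrt K\zeta\le1/200$. By assumption, $\|Z_{a_k}\|_2\le z_k$ and $\|Z_{j_k}\|_2^2\le z_k^2+\delta_kz^2$. So (4) gives $\delta_k\le14z_k/\sigma+7\zeta\sqrt{\delta_k}$, whence $\delta_k\le28z_k/\sigma+49\zeta^2$. It follows that
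$$\Big(\sum_k\delta_k^2\Big)^{1/2}\le29\zeta,\qquad\sum_k\delta_k\le1.$$
Hence $\|I-W_J\|_F\le42\zeta\le1/2$, so that $\|W_J^{-1}\|\le2$. Also $\|Z_J\|_F^2\le2z^2$, so that $\|\bar Z\|_F\le3z\le\sigma/2$. Summing the squares of the first inequality in (10), we obtain
$$\|\tilde W-W\|_F\le\frac2\sigma\big(\|Z\|_F+3\lambda_1(W)z\big).$$
The identity $\hat W-W=\big[(\tilde W-W)+W(I-W_J)\big]W_J^{-1}$ completes the proof. ∎

### B.3 Proof of Theorems 1 and 2

Apply Lemma 3 to each row of $X-\Pi$ with $t=\log(n/\alpha)$. This gives $\|X-\Pi\|_{2,\infty}\le\tau_N$ with probability at least $1-\alpha$. Theorem 1 now follows from Lemma 1 with $Q=A$.

For Theorem 2, write $\sigma=\lambda_K(A)$. By the same argument applied to $X'$, with probability at least $1-\alpha$ we have $|J|=K$ and $\delta\le14\tau_{\lfloor N/2\rfloor}/\sigma\le0.14$. Condition on such an $X'$. Then $J$ is fixed, and (10) holds with $Z=X''-\Pi$, which is independent of $X'$.

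Write $\bar Z=\Gamma Z$ with $\Gamma=W_J^{-1}(I_n)_J$. The rows of $\Gamma$ have norm at most 2, and those of $I_n-W\Gamma$ have norm at most 3. Let $u=(1+\sqrt{\log(1/\alpha)})/\sqrt{\lfloor N/2\rfloor}$. By Lemma 3, with probability at least $1-2\alpha$,
$$\|\bar Z\|_F\le2\sqrt K\,u,\qquad\|Z-W\bar Z\|_F\le3\sqrt n\,u.$$
If $2\sqrt Ku\le\sigma/2$, then (10) gives $\|\tilde W-W\|_F\le6\sqrt n\,u/\sigma$, and hence
$$\|\hat W-W\|_1\le4n\delta+6n\sqrt K\,u/\sigma .$$
Otherwise, $\|\hat W-W\|_1\le3n\le12n\sqrt K\,u/\sigma$. Both bounds are of the required order. ∎

### B.4 Proof of Theorem 3

In this proof, constants may depend on $\kappa_0$, and $c_*$ is taken small enough. Put $\ell=\log(nN)$ and $q=8\ell$. By (5) and $\beta(\Pi)\le1$, we have $N\ge\ell^2/c_*^2$. So we may assume $\ell\ge1$, $\nu\ge N/5$ and $\nu\ge b$.

The probability that $\nu_i>2\nu$ for some $i$ is at most $ne^{-\nu/3}\le n^{-7}$. At the cost of this probability, we may assume that $X^{(1)}$ has independent Poisson entries with mean matrix $M=\nu\Pi$ and is independent of the other two samples. Words with $h_j=0$ are discarded. By (9),
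$$cn/K\le\lambda_K^2(W)\le\min_kn_k,\qquad\lambda_1^2(W)\le Cn/K.\tag{11}$$

**1. Population quantities.** Write the $j$th column of $M$ as $\mu_j\varphi_j$, where $\varphi_j$ is a probability vector and $\mu_j=\nu h_j/N$. By (11), the entries of $\varphi_j$ satisfy
$$\varphi_j(i)=\frac{\sum_kW_{ik}A_{kj}}{\sum_kn_kA_{kj}}\le\frac{CK}n.\tag{12}$$
Let $d_j=\mu_j/(1-e^{-\mu_j})$, so that $\max(1,\mu_j)\le d_j\le1+\mu_j$. Put $D=\operatorname{diag}(d_j)$ and $D_\mu=\operatorname{diag}(\mu_j)$. Then
$$T=MD^{-1}+E,$$
where the columns $\xi_j$ of $E$ are independent and centered. They are described in Lemma 5 of Appendix C.

Let $MD^{-1/2}=U\Lambda^{1/2}V^\top$ be the rank $K$ singular value decomposition, and let $\lambda=\lambda_K(\Lambda)$. Since $d_j\le1+h_j$, we have $\lambda\ge N\beta(\Pi)/25$. Thus
$$\frac1\lambda+\frac{p_*}{n\lambda^2}\le C\rho^2.\tag{13}$$
The matrices $U$ and $W$ have the same column space, so
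$$\|U_i\|_2^2=W_i^\top(W^\top W)^{-1}W_i\le CK/n.\tag{14}$$

**2. Noise terms.** Define
$$\Xi=ED_\mu^{1/2},\qquad R_1=ED^{1/2}V,\qquad R_2=(X^{(2)}-M)D^{-1/2}V,\qquad H=(X^{(2)}-M)E^\top .$$
Let $\Psi=\max_jd_j\|\xi_j\|_2^2$. Words with $\mu_j\le1$ satisfy $d_j\|\xi_j\|_2^2\le4$, and there are at most $nN$ other words. By Lemma 5,
$$(\mathbb E\Psi^q)^{1/q}\le4+(nN)^{1/q}Cq\le C\ell .$$

Each of $\Xi\Xi^\top$, $\|\Xi^\top U\|_F^2$ and $(K/n)\|\Xi\|_F^2$ is a sum over $j$ of independent positive semidefinite terms of norm at most $\Psi$. By Lemma 5, (12) and (14), their expectations have norm at most $CKp_*/n$. Proposition 1(i) gives
$$\max\Big\{\|\Xi\|^2,\ \|\Xi^\top U\|_F^2,\ \frac Kn\|\Xi\|_F^2\Big\}\le\Phi:=C\Big(\frac{Kp_*}n+\ell^2\Big).\tag{15}$$
By (13) and (5),
$$\Phi/\lambda^2\le C(K\rho^2+\ell^2\rho^4)\le CK\rho^2.\tag{16}$$

Next, $R_1=\sum_j\sqrt{d_j}\,\xi_jV_j^\top$ and $\sum_j\|V_j\|_2^2=K$. Proposition 1(iii) and Lemma 5 give $\|R_1\|\le C\sqrt K\ell$.

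The matrices $R_2$ and $H$ are sums over the words of the second sample. An occurrence of word $j$ in document $i$ contributes to $R_2$ the centered version of $d_j^{-1/2}e_iV_j^\top$, where $e_i$ is the $i$th basis vector. These terms have norm at most 2, and $v\le\sum_j\mu_j\|V_j\|_2^2/d_j\le K$. Proposition 1(ii) gives $\|R_2\|\le C\sqrt K\ell$.

For $H$, condition on a first sample that satisfies (15). The terms are the centered versions of $e_i\xi_j^\top$ and have norm at most $2\sqrt2$. One of the two variance matrices is dominated by $\sum_j\mu_j\xi_j\xi_j^\top=\Xi\Xi^\top$. The other is diagonal, with $i$th entry at most
$$\sum_j\varphi_j(i)\mu_j\|\xi_j\|_2^2\le C(K/n)\|\Xi\|_F^2 .$$
Hence $\|H\|\le C\sqrt{\ell\Phi}$.

By (13) and (16), the ratios $\|R_1\|/\sqrt\lambda$, $\|R_2\|/\sqrt\lambda$ and $\|H\|/\lambda$ are all at most $C\sqrt K\ell\rho\le Cc_*/\sqrt K$. So, with probability at least $1-6e^{-q}\ge1-n^{-7}$, we have (15) and
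$$\max(\|R_1\|,\|R_2\|)\le\gamma\sqrt\lambda,\qquad\|H\|\le\gamma\lambda,\qquad\text{where }\gamma=\frac1{10\sqrt K}.$$
From now on we work on this event.

**3. The embedded simplex is not degenerate.** For $a=1,2$, put $U^{(a)}=U+R_a\Lambda^{-1/2}$, so that $\|U^{(a)}-U\|\le\gamma$. Expanding the products gives
$$MT^\top=U\Lambda U^{(1)\top},\qquad G=U^{(2)}\Lambda U^{(1)\top}+H',\qquad H'=H-R_2R_1^\top .$$
Here $\|H'\|\le1.1\gamma\lambda$. By Weyl's inequality,
$$\lambda_K(G)\ge(1-\gamma)^2\lambda-1.1\gamma\lambda\ge0.7\lambda,$$
and so $\|H'\|\,\|\hat\Lambda^{-1}\|\le2\gamma$.

Let $\Theta=\Lambda U^{(1)\top}\hat V\hat\Lambda^{-1}$. Then
$$\hat U=G\hat V\hat\Lambda^{-1}=U^{(2)}\Theta+H'\hat V\hat\Lambda^{-1}.$$
Since $\hat U$ has orthonormal columns, the singular values of $\Theta$ lie between $\frac{1-2\gamma}{1+\gamma}\ge\frac12$ and $\frac{1+2\gamma}{1-\gamma}\le2$. With $Q=\nu AB$, we have $WQ=MB=U\Theta$. Therefore
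$$\sigma:=\lambda_K(Q)\ge\frac1{2\lambda_1(W)}\ge\max\Big\{\frac1{2\sqrt n},\ c\sqrt{\frac Kn}\Big\}.\tag{17}$$

**4. The size of $B$.** The same argument applied to $G^\top$ gives $\|\hat V-U^{(1)}\Theta'\|\le2\gamma$ for a matrix $\Theta'$ with $\|\Theta'\|\le2$. Thus $\|\hat V-U\Theta'\|\le4\gamma$, and by (15),
$$\|\Xi^\top\hat V\|_F\le2\|\Xi^\top U\|_F+4\gamma\sqrt K\,\|\Xi\|\le3\sqrt\Phi .$$
Using $\Lambda^{1/2}U^\top=\Lambda^{1/2}U^{(1)\top}-R_1^\top$, we can write
$$D_\mu^{1/2}B=D_\mu^{1/2}D^{-1/2}V\big(\Lambda^{-1/2}\Theta-R_1^\top\hat V\hat\Lambda^{-1}\big)+\Xi^\top\hat V\hat\Lambda^{-1}.$$
The first term has rank at most $K$ and spectral norm at most $3/\sqrt\lambda$. By (13) and (16),
$$\sum_j\mu_j\|B_j\|_2^2\le C\Big(\frac K\lambda+\frac\Phi{\lambda^2}\Big)\le CK\rho^2.\tag{18}$$

**5. Conclusion.** Condition on the first two samples and put $Z=Y-WQ$. The vectors used for document $i$ in Step 4 of Algorithm 2 have mean $Q^\top W_i$ and mean squared norm $\nu^2\sum_j\Pi_{ij}\|B_j\|_2^2$. By Lemma 4, with probability at least $1-n^{-7}$, for all $i$,
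$$\|Z_i\|_2^2\le\sum_kW_{ik}z_k^2,\qquad z_k^2:=C\nu\log(n)\sum_jA_{kj}\|B_j\|_2^2 .$$
Since $\nu\sum_kn_kA_{kj}=\mu_j$, inequalities (18) and (11) give
$$\|Z\|_F^2\le\sum_kn_kz_k^2\le CK\rho^2\log n,\qquad z^2=\sum_kz_k^2\le\frac{CK^2\rho^2\log n}n .$$
By (5) and (17), it follows that
$$\|Z\|_{2,\infty}\le z\le\frac1{200\sqrt n}\le\frac\sigma{100},\qquad\frac z\sigma\le C\rho\sqrt{K\log n}\le\frac1{200\sqrt K}.$$
Lemma 1 gives the bound on $\mathcal L_{2,\infty}$. Lemma 2 gives the bound on $\mathcal L_F$, because $1/\sigma$ and $\lambda_1(W)$ are both at most $C\sqrt{n/K}$. The total probability of failure is at most $3n^{-7}\le n^{-5}$. ∎

### B.5 Proof of Theorem 4

Let $m=\lfloor n/K\rfloor$. Then $m\ge K\ge2$ and $n<m(m+1)\le m^3$, so $\log m\ge\frac13\log n$.

**1. Construction.** Fix $\theta\in(0,1/2]$, $\delta\in(0,1]$ and an integer $g$ with $1\le g\le\min(p/K,mN)$. Divide the documents into $K$ groups of size $m$ or $m+1$, and form $\lfloor K/2\rfloor$ blocks. Each block has two groups $I^+$ and $I^-$, two topics, and its own $2g$ words $(a,x)$, where $1\le a\le g$ and $x=\pm1$. If $K$ is odd, the remaining group consists of anchors of a topic supported on one further word.

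For $\omega\in\{\pm1\}^g$ and $t\in[-1,2]$, define a distribution on the words of a block by
$$\pi_t(a,x)=\frac{1+t\theta\omega_ax}{2g}.$$
Number $m$ of the documents of $I^+$ as $1,\dots,m$. Each block is in one of the following states.

- *State 0.* The topics are $\pi_1$ and $\pi_{-1}$. The documents of $I^+$ have weights $(1,0)$, and those of $I^-$ have weights $(0,1)$.
- *State $i$, for $1\le i\le m$.* The topics are $\pi_{1+\delta}$ and $\pi_{-1}$. Document $i$ has weights $(1,0)$. The other documents of $I^+$ have weights $(1-\eta,\eta)$, where $\eta=\delta/(2+\delta)\in[\delta/3,1/3]$. The documents of $I^-$ have weights $(0,1)$.

Since $(1-\eta)\pi_{1+\delta}+\eta\pi_{-1}=\pi_1$, passing from state 0 to state $i$ changes the word distribution of document $i$ only. However, it changes the weights of all the other documents of $I^+$.

**2. Membership in the classes.** Assumption 1 holds, and $W$, $A$, $\Pi$ are block diagonal. Let $W_0$ be the matrix with rows $(1-\eta,\eta)$ and $(0,1)$, with $\eta$ replaced by 0 in state 0. Its singular values lie in $[\sqrt2/3,\sqrt2]$. Each block of $W$ contains $m-1\ge m/2$ copies of $W_0$, so $\lambda_K^2(W)\ge m/9$. The column sums of $W$ are at most $\frac43(m+1)\le2m$. By (9), $\kappa^2(W)\le18$.

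The matrix $A_0$ with rows $\pi_1,\pi_{-1}$ has singular values $g^{-1/2}$ and $\theta g^{-1/2}$. It equals $W_0$ times the block of $A$. For $g=1$, it follows that $\theta/\sqrt2\le\lambda_K(A)\le\lambda_1(A)\le\sqrt2$. So the choice $g=1$, $\theta=2\sigma$ gives members of $\mathcal M_1(\sigma)$.

Each block of $\Pi$ contains $m-1$ copies of $A_0$. It has at most $3m$ rows and entries at most $1/g$, so $1+h_j\le4mN/g$ for its words. Therefore
$$\beta(\Pi)\ge\min\Big\{\frac12,\ N\cdot\frac{m\theta^2}{2g}\cdot\frac g{4mN}\Big\}=\frac{\theta^2}8,$$
where $1/2$ accounts for the extra topic when $K$ is odd. So the choice $\theta^2=8\beta$ gives members of $\mathcal M_2(\beta)$.

**3. Reduction to testing.** Let the documents have independent Poisson lengths with mean $N'=2N+8\log(50n)$. All lengths are at least $N$, except with probability at most $ne^{-N'/8}\le1/50$. Keeping $N$ random words of each document then reproduces the original model. Since $1/7-1/50>0.1$, it suffices to prove the bounds in the Poisson model with probability $1/7$.

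Choose the parameters of the blocks independently. The state is 0 with probability $1/2$, and otherwise it is uniform on $\{1,\dots,m\}$. Independently, $\omega$ is chosen as in Lemma 6 of Appendix C. Suppose that condition (I) or (II) of that lemma holds. Then the laws of a block's counts under "state 0" and under "not state 0" are within $1/2$ in total variation. The other blocks carry no information on this block. So every test between the two hypotheses errs with probability at least $1/4$.

For block $s$, put $\phi_s(W)=\sum_{i\in I^+}(1-\|W_i\|_\infty)$. This equals 0 in state 0 and is at least $m\delta/6$ in the other states. It is invariant under permutations of the columns, so
$$\sum_s|\phi_s(\hat W)-\phi_s(W)|\le\min\{\mathcal L_1(\hat W,W),\ \sqrt n\,\mathcal L_F(\hat W,W)\}.$$
Consider the tests that reject state 0 when $\phi_s(\hat W)\ge m\delta/12$. The fraction of them that err has mean at least $1/4$, so it is at least $1/8$ with probability at least $1/7$. On this event,
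$$\min\{\mathcal L_1(\hat W,W),\ \sqrt n\,\mathcal L_F(\hat W,W)\}\ge\lfloor K/2\rfloor\,m\delta/96\ge cn\delta.\tag{19}$$

**4. Choice of $\delta$.** First take $g=1$ and $\delta^2=\min\{1,\log(m)/(2N'\theta^2)\}$, so that (I) holds. Since $N'\le C\max(N,\log n)$, we get
$$\delta^2\ge c\min\Big\{1,\frac{\log n}{N\theta^2}\Big\}.$$
With (19), this proves (6). It also proves (7) with $\log n$ in place of $K+\log n$, and (8) with $1/(N\beta)$ in place of $\bar\rho^2$.

To finish the proof of (8), we may assume $N\ge\log n$, since otherwise we already have $\delta\ge c$. Then $N'\le CN$. Take $\theta^2=8\beta$ and $g=\min(\lfloor p/K\rfloor,mN)$, so that $g/m\ge\min(p,nN)/(2n)$. If $g<mN'\theta^2$, then $\bar\rho^2\le C/(N\beta)$ and we are done. Otherwise, (II) holds with
$$\delta^2=\min\Big\{1,\frac{c_0\,g\log m}{mN'^2\theta^4}\Big\}\ge c\min\Big\{1,\frac{\min(p,nN)\log n}{nN^2\beta^2}\Big\}.$$
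The larger of the two lower bounds gives (8).

**5. The term $K$ in (7).** We return to the original model. Let $A$ equal $\sigma I_K+(1-\sigma)\mathbf 1\mathbf 1^\top/K$ on the first $K$ words and zero on the others. Then $\lambda_K(A)=\sigma$ and $\lambda_1(A)=1$.

Give each topic $m_0=\lfloor m/2\rfloor\ge n/(6K)$ anchors. At least $n/2$ documents remain. For these, and for $s\le\lfloor K/2\rfloor$, put
$$W_{i,2s-1}=\frac{1+\gamma\varepsilon_{is}}K,\qquad W_{i,2s}=\frac{1-\gamma\varepsilon_{is}}K,\qquad\gamma^2=\min\Big\{1,\frac K{12N\sigma^2}\Big\},$$
where the $\varepsilon_{is}$ are independent uniform signs. Put $W_{iK}=1/K$ if $K$ is odd. The column sums of $W$ are at most $3n/K$ and $\lambda_K^2(W)\ge m_0$, so $\kappa^2(W)\le18$.

Flipping one sign gives a Kullback–Leibler divergence of
$$\frac{2N\sigma\gamma}K\log\frac{1+\sigma\gamma}{1-\sigma\gamma}\le\frac{6N\sigma^2\gamma^2}K\le\frac12 .$$
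By Pinsker's inequality, any estimator of a sign errs with probability at least $1/4$. Each wrong sign costs $4\gamma/K$ in the $\ell_1$-norm. As in part 3, every estimator $\bar W$ with values in this family satisfies $\|\bar W-W\|_1\ge cn\gamma$ with probability at least $1/7$.

It remains to deal with permutations. Let $W,W'$ belong to the family, and let $P$ move $k$ columns. The anchors give $\|W-W'P\|_1\ge2km_0\ge kn/(3K)$, while $\|W'P-W'\|_1\le6kn/K$. Hence $\|W-W'\|_1\le19\,\mathcal L_1(W,W')$.

Given $\hat W$, let $\bar W$ be the member of the family closest to it for $\mathcal L_1$. This loss is symmetric and satisfies the triangle inequality, so $\|\bar W-W\|_1\le38\,\mathcal L_1(\hat W,W)$. Thus $\mathcal L_1(\hat W,W)\ge cn\gamma$ with probability at least $1/7$. Together with part 4, this proves (7). ∎

## Appendix C. Auxiliary lemmas

**Lemma 5.** *Let $\mu>0$, let $\varphi$ be a probability vector, and let $x$ have independent Poisson$(\mu\varphi(i))$ coordinates with sum $s$. Put $d=\mu/(1-e^{-\mu})$ and $\xi=x/s-(1-e^{-\mu})\varphi$, with $x/s=0$ when $s=0$. Then $\mathbb E\xi=0$, $\|\xi\|_2^2\le2$, and*
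$$\mu\,\mathbb E\xi\xi^\top\preceq2\min(1,\mu^2)\operatorname{diag}(\varphi),\qquad\big(\mathbb E(d\|\xi\|_2^2)^q\big)^{1/q}\le Cq\quad(q\ge1).$$

*Proof.* Given $s$, the vector $x$ is multinomial with parameters $(s,\varphi)$. So $\mathbb E\xi=0$ and
$$\mathbb E\xi\xi^\top=\mathbb E\Big[\frac{\mathbf 1_{s>0}}s\Big]\big(\operatorname{diag}(\varphi)-\varphi\varphi^\top\big)+e^{-\mu}(1-e^{-\mu})\,\varphi\varphi^\top .$$
Both scalar coefficients are at most $2\min(\mu,1/\mu)$. For the first, use $\mathbf 1_{s>0}/s\le\min\{s,2/(s+1)\}$ and $\mathbb E(s+1)^{-1}\le1/\mu$. This proves the matrix inequality.

The vector $\xi$ is a difference of two nonnegative vectors of norm at most 1, so $\|\xi\|_2^2\le2$. Let $t\ge1$. If $\mu\le8t$, then $d\|\xi\|_2^2\le18t$. If $\mu>8t$, then $s\ge\mu/2$ with probability at least $1-e^{-t}$. Given such an $s$, Lemma 3 for a single row gives $\|\xi\|_2\le2\sqrt{2t/\mu}+e^{-\mu}$ with probability at least $1-e^{-t}$. In both cases $\mathbb P(d\|\xi\|_2^2>Ct)\le2e^{-t}$. Integrating this tail bound gives the moment inequality. ∎

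**Lemma 6.** *Consider one block of the construction in B.5, with Poisson$(N')$ document lengths. Let $P_i$ be the law of its counts in state $i$, averaged over $\omega$, and let $\bar P=\frac1m\sum_{i=1}^mP_i$. There is an absolute constant $c_0>0$ such that $\chi^2(\bar P,P_0)\le1$ in each of the following cases.*

*(I) $g=1$, $\omega=1$ and $\delta^2\le\log(m)/(2N'\theta^2)$.*

*(II) $\omega$ is uniform on $\{\pm1\}^g$, $g\ge mN'\theta^2$ and $\delta^2\le c_0\,g\log(m)/(mN'^2\theta^4)$.*

*Proof.* In case (I), the ratio $dP_i/dP_0$ depends only on document $i$. These ratios are therefore independent under $P_0$. Each has second moment $\exp\{N'\theta^2\delta^2/(1-\theta^2)\}\le m$, so their average has variance at most 1.

In case (II), the counts of the $g$ pairs of words $\{(a,1),(a,-1)\}$ are i.i.d. under each $P_i$. Consider one pair. Let $n'\le3m$ be the number of documents in the block, let $y_{lx}$ be the count of word $(a,x)$ in document $l$, and let $|y|$ be the sum of these counts. Put $v=N'/g$, and let $\mathbb E_*$ refer to independent Poisson$(v/2)$ counts.

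In state $i$, document $l$ has distribution $\pi_{t^i_l}$, where $t^0\in\{\pm1\}^{n'}$ and $t^i=t^0+\delta e_i$. The density of the counts with respect to the reference law is
$$f_i(y)=\frac12\sum_{\omega=\pm1}\prod_{l,x}(1+t^i_l\theta\omega x)^{y_{lx}} .$$
By the arithmetic-geometric mean inequality, $1/f_0\le w^{|y|}$, where $w=(1-\theta^2)^{-1/2}\le1+\theta^2$. Put $u=vw\theta^2\le2/m$. The generating function of the Poisson law gives
$$\mathbb E_*\big[w^{|y|}f_if_{i'}\big]=e^{vn'(w-1)}\cosh\big(u\langle t^i,t^{i'}\rangle\big),\qquad0\le i,i'\le m,$$
and here $vn'(w-1)\le3$. For $i,i'\ge1$, the inner products are
$$\langle t^0,t^0\rangle=n',\qquad\langle t^i,t^0\rangle=n'+\delta,\qquad\langle t^i,t^{i'}\rangle=n'+2\delta+\delta^2\mathbf 1_{i=i'} .$$
Write $s=un'\le6$, and let $\mathbb E_0$ refer to state 0. For every $I\subseteq\{1,\dots,m\}$,
$$\begin{aligned}\mathbb E_0\Big[\sum_{i\in I}\Big(\frac{f_i}{f_0}-1\Big)\Big]^2&\le\mathbb E_*\Big[w^{|y|}\Big(\sum_{i\in I}(f_i-f_0)\Big)^2\Big]\\&\le e^3\sum_{i,i'\in I}\big[\cosh(s+2u\delta+u\delta^2\mathbf 1_{i=i'})-2\cosh(s+u\delta)+\cosh s\big]\\&\le C|I|\,mu^2\delta^2 .\end{aligned}$$
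In the last step, each second difference of $\cosh$ is at most $Cu^2\delta^2$, and each diagonal term adds at most $u\delta^2\sinh(s+3u)\le Cmu^2\delta^2$.

By symmetry, the covariance of $f_i/f_0$ and $f_{i'}/f_0$ in state 0 takes one value $\chi_1$ for $i=i'$ and one value $\chi_2\ge-1$ for $i\ne i'$. Taking $|I|=1$ and $|I|=m$ gives $\chi_1\le Cmu^2\delta^2$ and $\chi_2\le Cu^2\delta^2$. The condition on $\delta$ implies $gmu^2\delta^2\le2c_0\log m$. For $c_0$ small enough, we get $g\chi_1\le\frac12\log m$ and $g\chi_2\le\frac14$. By independence of the pairs,
$$1+\chi^2(\bar P,P_0)=\frac1m(1+\chi_1)^g+\Big(1-\frac1m\Big)(1+\chi_2)^g\le m^{-1/2}+e^{1/4}<2 .\qquad∎$$
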